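\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title[A short proof of the local limit theorem for RWRS]
{A short proof of the local limit theorem for random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random scenery; local limit theorem; local time; stable law}

\begin{document}

\begin{abstract}
A random walk in random scenery is the sum $Z_n$ of the values of an i.i.d.\ field read
along an independent random walk on $\ZZ$. Castell, Guillotin-Plantard, P\`ene and Schapira
proved a local limit theorem for $Z_n$ when the walk and the field are attracted to stable
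laws of indices $\alpha\ne1$ and $\beta$. We give a short proof of their theorem. It rests on
one bound for the characteristic function of $Z_n$, obtained at all frequencies by the same
argument: we watch the walk on an arithmetic progression whose step depends on the frequency.
The proof also extends their result from strongly nonlattice to all nonlattice sceneries.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{About the model.}
Let $S_n:=X_1+\dots+X_n$ be a random walk on $\ZZ$ with i.i.d.\ steps and $S_0=0$. Let
$(\xi_y,y\in\ZZ)$ be i.i.d.\ real random variables, independent of $S$, with characteristic
function $\varphi_\xi$. The \emph{random walk in random scenery} is
$$Z_n:=\sum_{k=0}^{n-1}\xi_{S_k}=\sum_y\xi_yN_n(y),\qquad\text{where }
N_n(y):=\#\{0\le k<n:S_k=y\}.$$
We assume that $n^{-1/\alpha}S_n$ and $n^{-1/\beta}(\xi_1+\dots+\xi_n)$ converge in
distribution to nondegenerate strictly stable laws, of indices $\alpha\in(0,2]\setminus\{1\}$
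and $\beta\in(0,2]$. The second law has continuous density $f_\beta$ and characteristic function
$$\phi(u)=e^{-|u|^\beta(A_1+iA_2\,\mathrm{sgn}(u))},\qquad A_1>0.$$
We make the usual convention that the support of $X_1$ generates the group $\ZZ$. (If it
generates $h\ZZ$, one replaces $S$ by $S/h$, which does not change the law of $Z$.) Set
$$\bar\alpha:=\max(\alpha,1)\qquad\text{and}\qquad
\delta:=1-\frac1{\bar\alpha}+\frac1{\bar\alpha\beta},$$
so that $\delta=1/\beta$ when $\alpha<1$.

For $\alpha>1$, let $L_1$ be the local time at time $1$ of the stable process which is the
limit of $(n^{-1/\alpha}S_{\floor{nt}},t\ge0)$. It is continuous, compactly supported and of
integral $1$, so $|L|_\beta:=(\int_\RR L_1^\beta(y)\,dy)^{1/\beta}$ lies in $(0,\infty)$.
For $\alpha<1$, let $\widetilde N_\infty(0)$ be the number of visits to $0$ of the two-sided
walk $(S_k,k\in\ZZ)$, and let $r:=\EE[\widetilde N_\infty^{\beta-1}(0)]^{-1/\beta}$.
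Kesten and Spitzer \cite{KS} and Borodin \cite{B1,B2} showed that $n^{-\delta}Z_n$ converges
in distribution. Precisely, for every $u\in\RR$,
\begin{equation}\label{weak}
\lim_{n\to\infty}\EE\big[e^{iun^{-\delta}Z_n}\big]=\Phi(u):=
\begin{cases}\EE[\phi(u|L|_\beta)]&\text{if }\alpha>1,\\
\phi(u/r)&\text{if }\alpha<1.\end{cases}
\end{equation}

The local version of \eqref{weak} is due to Castell, Guillotin-Plantard, P\`ene and Schapira
\cite{CGPS}. Their method was later adapted to $\alpha=1$ and to planar walks \cite{CGP} and
to returns at several times \cite{CGPS2}, and their estimates were applied to renewal theory
\cite{GP}. We know of no other proof. The one given here also starts from the convergence
in distribution \eqref{weak}, and uses no other result on $Z$.

\subsection{The results.}
In the first two statements the scenery is $\ZZ$-valued, and $d\ge1$ is the integer defined
by $\{u:|\varphi_\xi(u)|=1\}=\frac{2\pi}d\ZZ$. Thus $\xi_1$ is almost surely constant
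modulo $d$.

\begin{thm}\label{thm1} {\bf Lattice case, $\alpha>1$} \textup{\cite{CGPS}}.\\
Let $\alpha\in(1,2]$ and $\beta\in(0,2]$. The function
$$C(x):=\EE\big[|L|_\beta^{-1}f_\beta(|L|_\beta^{-1}x)\big]$$
is finite and continuous on $\RR$, and is positive exactly where $f_\beta$ is. Moreover:
\begin{itemize}
\item if $n\xi_1-\floor{n^\delta x}\notin d\ZZ$ a.s., then $\PP(Z_n=\floor{n^\delta x})=0$;
\item if $n\xi_1-\floor{n^\delta x}\in d\ZZ$ a.s., then, uniformly in $x$,
$$\PP(Z_n=\floor{n^\delta x})=d\,C(x)\,n^{-\delta}+o(n^{-\delta}).$$
\end{itemize}
\end{thm}

\noindent\textbf{Remark.} The set $\{f_\beta>0\}$ is $\RR$, unless $\beta<1$ and the stable
law is one-sided, in which case it is $(0,\infty)$ or $(-\infty,0)$ (see \cite{Zol}). So $C$
is positive everywhere, as stated in \cite{CGPS}, except in the one-sided case, where its
definition makes it vanish on a half-line.

\begin{thm}\label{thm2} {\bf Lattice case, $\alpha<1$} \textup{\cite{CGPS}}.\\
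Let $\alpha\in(0,1)$ and $\beta\in(0,2]$. Both items of Theorem \ref{thm1} hold with
$\delta=1/\beta$ and with $D(x):=rf_\beta(rx)$ in place of $C(x)$.
\end{thm}

The last statement is proved in \cite{CGPS} for fixed $x$, under the stronger hypothesis
$\limsup_{|u|\to\infty}|\varphi_\xi(u)|<1$.

\begin{thm}\label{thm3} {\bf Nonlattice case.}\\
Suppose that $|\varphi_\xi(u)|<1$ for all $u\ne0$, and let $a<b$. Then, uniformly in $x$,
$$\lim_{n\to\infty}n^\delta\,\PP\big(Z_n-n^\delta x\in[a,b]\big)=
\begin{cases}C(x)(b-a)&\text{if }\alpha>1,\\ D(x)(b-a)&\text{if }\alpha<1.\end{cases}$$
\end{thm}

We do not treat the second model of \cite{CGPS}, the walk on a randomly oriented lattice.

\subsection{Outline of the proof.}
As in Gnedenko's local limit theorem \cite{GK}, it is enough to find an integrable majorant
for the characteristic functions in \eqref{weak}. Below, $c$ and $K$ denote positive
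constants which may change from line to line. They depend only on the laws of $X_1$ and
$\xi_1$ and on the number $T$ of the next statement.

\begin{prop}\label{main}
Let $T>0$ be such that $|\varphi_\xi(u)|<1$ for $0<|u|\le T$. Then, for all $n\ge1$ and
$|t|\le T$,
$$\big|\EE[e^{itZ_n}]\big|\le K\exp\big(-c\,(n|t|^{1/\delta})^{1/3}\big).$$
\end{prop}

Since $\EE[e^{itZ_n}]=\EE[\prod_y\varphi_\xi(tN_n(y))]$, we need many sites whose local time
avoids the set $B$ of integers $h$ for which $|\varphi_\xi(th)|$ is too close to $1$. For a
suitable $\ell$, this set never contains both $h$ and $h+\ell$. Now watch the walk only on a
residue class modulo $m$. Before moving from one site of the class to another, it makes a
geometric number of visits to the first site, with mean at least $cm^{\alpha-1}$. If
$\ell\le m^{\alpha-1}$, these independent geometric variables give each visited site a fixed
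chance of avoiding $B$. Averaging over the $m$ classes, we find that a fixed fraction of the
range avoids $B$, and this suffices.

The idea of finding conditionally independent contributions to the local times of many
sites, and of comparing bad values with nearby good ones, comes from \cite{CGPS}. There the
contributions are produced by flipping short loops, and they serve in the last of four
frequency ranges. Letting $m$ depend on $t$ removes this division into ranges. We then need
no H\"older estimate or upper bound for local times, no negative moments of
$\sum_yN_n^\beta(y)$, and no distinction between $\beta>1$ and $\beta\le1$.

Three standard devices also appear. The first is the decomposition into jump chain and
holding times (see \cite{HLOZ} for a recent use in the study of local times). The second is
the triangle inequality \eqref{triangle}, familiar from Hal\'asz's method \cite{Hal}. The
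third is Hoeffding's use of convexity to average over residue classes \cite{Hoe}.

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec2},
\ref{sec3} and \ref{sec4} respectively. The appendix contains an elementary estimate on
the range.

\section{Lattice case, $\alpha>1$: Proof of Theorem \ref{thm1}}\label{sec2}

We first deduce the theorem from Proposition \ref{main}, and then prove the proposition.

\subsection{A first reduction.}\label{reduction}
For $T$ as in Proposition \ref{main}, set
$$\Phi_n(u):=\EE\big[e^{iun^{-\delta}Z_n}\big]{\bf 1}_{\{|u|\le Tn^\delta\}}.$$
The proposition says that $|\Phi_n(u)|\le K\exp(-c|u|^{1/(3\delta)})$. By \eqref{weak} and
dominated convergence,
\begin{equation}\label{L1}
\Phi\in L^1(\RR)\qquad\text{and}\qquad\|\Phi_n-\Phi\|_1\to0.
\end{equation}
In particular the limit law has the uniformly continuous density
$g(x):=\frac1{2\pi}\int_\RR e^{-iux}\Phi(u)\,du$.

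In the lattice case take $T=\pi/d$, and let $z:=\floor{n^\delta x}$. Almost surely
$Z_n\equiv n\xi_1$ modulo $d$, which gives the first item of the theorem. In the second item
$Z_n-z\in d\ZZ$ almost surely, so that
$$n^\delta\,\PP(Z_n=z)=\frac{d\,n^\delta}{2\pi}\int_{-\pi/d}^{\pi/d}\EE[e^{it(Z_n-z)}]\,dt
=\frac d{2\pi}\int_\RR e^{-iuzn^{-\delta}}\Phi_n(u)\,du.$$
By \eqref{L1}, this equals $d\,g(zn^{-\delta})+o(1)=d\,g(x)+o(1)$, uniformly in $x$.

\subsection{Finiteness and identification of $C(x)$.}\label{ident}
The variable $|L|_\beta$ involves the scenery only through $\beta$. Apply \eqref{L1} to the
scenery with characteristic function $e^{-|u|^\beta}$, with $T=1$. This gives
$$\EE\big[|L|_\beta^{-1}\big]\int_\RR e^{-|u|^\beta}du
=\int_\RR\EE\big[e^{-|u|^\beta|L|_\beta^\beta}\big]\,du<\infty.$$
For the original scenery we may therefore use Fubini's theorem:
$$g(x)=\EE\Big[\frac1{2\pi}\int_\RR e^{-iux}\phi(u|L|_\beta)\,du\Big]=C(x).$$
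Hence $C$ is finite and continuous. As $\{f_\beta>0\}$ is invariant under positive
dilations, it coincides with $\{C>0\}$. Theorem \ref{thm1} is thus reduced to
Proposition~\ref{main}.

\subsection{Scheme of the proof of Proposition \ref{main}.}
We use three lemmas about the walk alone. Let $R_n:=\#\{y:N_n(y)>0\}$ be its range. For an
integer $m\ge1$, set
$$\tau_m:=\min\{k\ge1:S_k\in m\ZZ\}\qquad\text{and}\qquad q_m:=\PP(S_{\tau_m}\ne0).$$
Modulo $m$, the walk is an irreducible finite Markov chain with uniform invariant law, so it
visits each residue class infinitely often. Also $q_m>0$, since the walk can reach
$m\ZZ\setminus\{0\}$ by repeating a nonzero step $m$ times.

The first lemma is the main step. It does not use the attraction to a stable law.

\begin{lem}\label{good}
Let $n,m,\ell\ge1$ be integers and $\theta:=(1-q_m)^\ell$. Let $B\subset\ZZ$ be disjoint from
$B+\ell$, and set $G_n:=\#\{y:N_n(y)>0,\ N_n(y)\notin B\}$. Then
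$$\EE\Big[\exp\Big(\frac{\theta R_n/12-G_n}m\Big)\Big]\le e\Big(3+\frac{nq_m}m\Big).$$
\end{lem}

\begin{lem}\label{escape}
Let $\alpha>1$. There is $m_0\ge1$ such that, for $m\ge m_0$ and $1\le\ell\le m^{\alpha-1}$,
$$q_m\le Km^{1-\alpha}\qquad\text{and}\qquad(1-q_m)^\ell\ge c.$$
\end{lem}

\begin{lem}\label{range}
For all $n\ge1$ and $v\ge1$, we have $\PP(R_n\le v)\le2\exp(-cn/v^{\bar\alpha})$.
\end{lem}

They are proved in Section \ref{proofgood}, Section \ref{proofescape} and the appendix.

\subsection{Proof of Proposition \ref{main} for $\alpha>1$.}\label{proofmain}
Set
$$\rho(u):=\sqrt{1-|\varphi_\xi(u)|^2}=2^{-1/2}\,\big\|1-e^{iu(\xi_1-\xi_0)}\big\|_{L^2(\PP)}.$$
The second expression shows that
\begin{equation}\label{triangle}
\rho(u-u')\le\rho(u)+\rho(u').
\end{equation}
Since $\xi_1$ is normally attracted to the law $\phi$, we have $\rho(u)^2\sim2A_1|u|^\beta$
as $u\to0$. Also $\rho$ is continuous and does not vanish for $0<|u|\le T$. Hence
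\begin{equation}\label{rho}
\rho(u)^2\ge c|u|^\beta\quad\text{for }|u|\le T,\qquad\text{and}\qquad
|\varphi_\xi(u)|\le e^{-\rho(u)^2/2}\quad\text{for all }u.
\end{equation}

Fix $0<|t|\le T$ and write $|t|=T\nu^{-\delta}$, with $\nu\ge1$. We take for $\ell$ and $m$
the orders of magnitude of the local time and of the range at time $\nu$:
$$\ell:=\floor{\nu^{1-1/\alpha}},\qquad m:=\ceil{M\nu^{1/\alpha}},$$
where $M\ge m_0$ is a constant. Then $1\le\ell\le m^{\alpha-1}$, so Lemma \ref{escape}
applies. Moreover $\frac T2\nu^{-1/(\alpha\beta)}\le|t|\ell\le T$, so \eqref{rho} gives
$\rho(t\ell)^2\ge c\nu^{-1/\alpha}$. We fix $M$, independently of $t$ and $n$, so large that
$$\rho(t\ell)^2\ge8/m.$$

Let $B:=\{h\in\ZZ:\rho(th)<\rho(t\ell)/2\}$. By \eqref{triangle}, $B$ cannot contain both
$h$ and $h+\ell$. For $h\notin B$, \eqref{rho} gives $|\varphi_\xi(th)|\le e^{-1/m}$.
Therefore
$$\big|\EE[e^{itZ_n}]\big|\le\EE\Big[\prod_y|\varphi_\xi(tN_n(y))|\Big]
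\le\EE\big[e^{-G_n/m}\big].$$
Put $s:=(n/m^\alpha)^{1/3}$. If $s\ge1$, the three lemmas yield
\begin{align*}
\EE\big[e^{-G_n/m}\big]
&\le\PP(R_n\le sm)+e^{-\theta s/12}\,\EE\big[e^{(\theta R_n/12-G_n)/m}\big]\\
&\le2e^{-cs^{3-\alpha}}+K(1+s^3)e^{-cs}.
\end{align*}
Since $\alpha\le2$, we get $|\EE[e^{itZ_n}]|\le Ke^{-cs}$, and such a bound is trivial for
$s<1$. Finally $m\le2M\nu^{1/\alpha}$, so $s^3\ge cn|t|^{1/\delta}$. \hfill$\square$

\subsection{Proof of Lemma \ref{good}.}\label{proofgood}
Write $q:=q_m$. Define $w(0):=0$, and $w(h):=\theta/12-{\bf 1}_{\{h\notin B\}}$ for $h\ge1$,
so that
$$\theta R_n/12-G_n=\sum_yw(N_n(y)).$$

\noindent\emph{One site.} Let $\Gamma$ be geometric, with $\PP(\Gamma=j)=q(1-q)^{j-1}$ for
$j\ge1$. Then $\PP(\Gamma=j+\ell)=\theta\,\PP(\Gamma=j)$ for $j\ge1$. Hence, for every integer
$h\ge0$,
$$\PP(h+\Gamma\notin B)\ge\PP(h+\Gamma\in B+\ell)\ge\theta\,\PP(h+\Gamma\in B).$$
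It follows that $\PP(h+\Gamma\notin B)\ge\theta/(1+\theta)\ge\theta/2$. Since
$1-e^{-3}\ge1/2$, we obtain
\begin{equation}\label{onesite}
\EE\big[e^{3w(h+\Gamma)}\big]\le e^{\theta/4}(1-\theta/4)\le1.
\end{equation}

\noindent\emph{One class.} Let $A$ be a residue class modulo $m$. By the strong Markov
property, the successive positions of $S$ in $A$ form a random walk with steps distributed as
$S_{\tau_m}$. This walk stays put with probability $1-q$. So it occupies a site $y_1$ for
$\Gamma_1$ consecutive visits, then a site $y_2\ne y_1$ for $\Gamma_2$ consecutive visits,
and so on, where the $\Gamma_i$ are independent copies of $\Gamma$, independent of the
sequence $(y_i)$. We call these groups of visits \emph{sojourns}. For $k\ge0$, set
$$H_k(y):=\sum_{i=1}^k\Gamma_i{\bf 1}_{\{y_i=y\}}\qquad\text{and}\qquad
W_k:=\prod_{y\in A}e^{w(H_k(y))}.$$
Given $(y_i)$, the variables $H_k(y)$, $y\in A$, are independent, because they involve
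disjoint sets of indices $i$. Each of them is either $0$ or the sum of a copy of $\Gamma$ and
an independent nonnegative integer. So \eqref{onesite} gives $\EE[W_k^3]\le1$ for every $k$.

Let $J$ be the number of sojourns whose last visit occurs at a time smaller than $n$. By the
Markov property, a visit to $A$ ends its sojourn with probability $q$, so
$$\EE[J]=q\sum_{j<n}\PP(S_j\in A).$$
Considering separately the cases $W_J\le J+1$ and $W_J>J+1$, we have the pointwise bound
$$W_J\le J+1+\frac{W_J^3}{(J+1)^2}\le J+1+\sum_{k\ge0}\frac{W_k^3}{(k+1)^2}.$$
Thus $\EE[W_J]\le\EE[J]+3$, whatever the dependence between $J$ and the $W_k$. The functions
$N_n$ and $H_J$ agree on $A$, except possibly at the site $y_{J+1}$, and the values of $w$
lie in an interval of length $1$. Consequently $F_A:=\sum_{y\in A}w(N_n(y))$ satisfies
\begin{equation}\label{oneclass}
\EE\big[e^{F_A}\big]\le e\,\EE[W_J]\le e\Big(3+q\sum_{j<n}\PP(S_j\in A)\Big).
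\end{equation}

\noindent\emph{All classes.} By convexity, $\exp(\frac1m\sum_AF_A)\le\frac1m\sum_Ae^{F_A}$,
where $A$ runs over the $m$ classes. The lemma follows by averaging \eqref{oneclass} over
$A$. \hfill$\square$

\subsection{Proof of Lemma \ref{escape}.}\label{proofescape}
Let $\sigma$ be the hitting time of $m\ZZ\setminus\{0\}$. Cut the path at its visits to
$m\ZZ$. Up to translation the pieces are i.i.d., with mean duration $\EE[\tau_m]=m$ by Kac's
formula for the mean return time. The time $\sigma$ is the end of the first piece with
nonzero displacement, so Wald's identity gives
$$\EE[\sigma]=m/q_m.$$
On the other hand, the functional limit theorem for $S$ shows that the variables
$k^{-1/\alpha}\max_{j\le k}|S_j|$, $k\ge1$, are tight. Choose $K_0$ such that each of them is
smaller than $K_0$ with probability at least $1/2$. For $m\ge K_0$ and
$k:=\floor{(m/K_0)^\alpha}$, we get $\PP(\sigma\ge k+1)\ge1/2$. Hence
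$\EE[\sigma]\ge cm^\alpha$, that is, $q_m\le Km^{1-\alpha}$. For $m$ large we have
$q_m\le1/2$, and then $(1-q_m)^\ell\ge e^{-2\ell q_m}\ge e^{-2K}$. \hfill$\square$

\section{Lattice case, $\alpha<1$: Proof of Theorem \ref{thm2}}\label{sec3}

Here $\Phi(u)=\phi(u/r)$, so $g=D$. By Section \ref{reduction}, which applies to any
$\alpha$, we only have to prove Proposition \ref{main} for $\alpha<1$. Recall that
\eqref{rho} concerns the scenery alone.

If $\PP(S_k=0)=0$ for all $k\ge1$, the walk never visits a site twice. Then \eqref{rho} gives
$|\EE[e^{itZ_n}]|=|\varphi_\xi(t)|^n\le e^{-cn|t|^\beta}$, which is more than required.

Otherwise, choose $k,m_0\ge1$ such that
$$p:=\PP\big(S_k=0,\ \max_{j\le k}|S_j|<m_0\big)>0.$$
For $m\ge m_0$ we have $1-q_m\ge p$, and of course $q_m\le1$. These are the conclusions of
Lemma \ref{escape} with $\alpha$ replaced by $\bar\alpha=1$. Lemmas \ref{good} and
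\ref{range} hold as stated. So Section \ref{proofmain} applies word for word with $1$ in
place of $\alpha$, that is, with $\delta=1/\beta$, $\ell=1$ and $m=\ceil{M\nu}$.
\hfill$\square$

\section{The nonlattice case: Proof of Theorem \ref{thm3}}\label{sec4}

The proof of Proposition \ref{main} did not require the scenery to be integer-valued, and now
every $T>0$ is allowed. Thus \eqref{L1} holds for every $T$, and as before $g=C$ or $g=D$.
Let $h$ be a continuous integrable function whose Fourier transform
$\hat h(t):=\int_\RR e^{-ity}h(y)\,dy$ is supported in some interval $[-T,T]$. By Fourier
inversion,
$$n^\delta\,\EE[h(Z_n-n^\delta x)]
=\frac1{2\pi}\int_\RR e^{-iux}\,\hat h(un^{-\delta})\,\Phi_n(u)\,du.$$
As $\hat h$ is bounded and continuous, \eqref{L1} shows that
$\hat h(n^{-\delta}\,\cdot)\,\Phi_n$ converges to $\hat h(0)\Phi$ in $L^1$. The left-hand side
therefore converges to $g(x)\int h$, uniformly in $x$.

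For every $\varepsilon>0$ there are two such functions $h_-\le{\bf 1}_{[a,b]}\le h_+$ with
$\int(h_+-h_-)\le\varepsilon$, for instance those of Selberg (see \cite{Vaa}). Since $g$ is
bounded, the theorem follows by letting $\varepsilon\to0$. \hfill$\square$

\appendix

\section{Control of the range}

\begin{proof}[Proof of Lemma \ref{range}]
The classical local limit theorem for i.i.d.\ lattice variables \cite[\S50]{GK} gives
$\PP(S_j=0)\le Kj^{-1/\alpha}$ for $j\ge1$. Hence
$$\EE\Big[\sum_yN_k(y)^2\Big]\le2k\sum_{j<k}\PP(S_j=0)\le Kk^{2-1/\bar\alpha}.$$
The Cauchy--Schwarz inequality gives $k^2\le R_k\sum_yN_k(y)^2$. So, by Markov's inequality,
$\PP(R_k\le v)\le Kvk^{-1/\bar\alpha}$, which is at most $1/2$ for
$k:=\ceil{(2Kv)^{\bar\alpha}}$.

As in the appendix of \cite{CGPS}, take $\floor{n/k}$ disjoint blocks of $k$ consecutive
times in $\{0,\dots,n-1\}$. The numbers of sites visited during these blocks are independent
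copies of $R_k$, and none of them exceeds $R_n$. Thus
\[\PP(R_n\le v)\le2^{-\floor{n/k}}\le2\exp(-cn/v^{\bar\alpha}).\qedhere\]
\end{proof}

\end{document}
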